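\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\sA}{\mathscr A}
\newcommand{\Sk}{\overline{\mathscr S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\Cs}{\mathcal C^{\mathrm s}}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Vc}{V_{\mathrm{core}}}
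\newcommand{\Vi}{V_{\mathrm{iso}}}
\newcommand{\Vf}{V_{\mathrm{first}}}
\newcommand{\Vm}{V_{\mathrm{mut}}}
\newcommand{\ssk}{\mathsf s_{\mathrm{skein}}}
\newcommand{\Lsk}{\Lambda_{\mathrm{skein}}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Categorification of skein algebras of polygons]{A short proof of the categorification of reduced stated ${\rm SL}_n$-skein algebras of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Wang proved that the reduced stated ${\rm SL}_n$-skein algebra of an $m$-gon is a cocycle twist of the quantum Grothendieck ring of a monoidal category, built from the $U_q'(\widehat{\mathfrak{sl}}_n)$-modules attached to the braid $\Delta^{m-2}$. We give a shorter proof of their theorem, with the same category, twist and isomorphism.

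The proof rests on one identity: the L\^e--Yu commutation matrix is the sum of the Kashiwara--Kim--Oh--Park form and an explicit form in the edge weights. The exchange matrices then agree by a rank count, so no quiver has to be written down. The isomorphism is obtained by setting the extra frozen variables equal to $1$ in each homogeneous component, and the twist comes out in closed form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The integers $n\ge2$ and $m\ge3$ are fixed once and for all. Coefficients lie in $R=\Z[\omega^{\pm1/2}]$, and we put $\xi^{1/2}=\omega^{n/2}$ and $t^{1/2}=\xi^{n/2}$. Our conventions are those of~\cite{HW26}.

\subsection{Background}

\subsubsection{Skein algebras of polygons}

L\^e and Sikora~\cite{LS} defined stated ${\rm SL}_n$-skein algebras, and L\^e and Yu~\cite{LY} introduced their reduced quotients. For the polygon $\bP_m$, L\^e and Yu embedded the reduced algebra $\Sk(\bP_m)$ in a quantum torus. Its generators are webs $A_x$, indexed by the set $V$ of small vertices of a triangulation, and its commutation matrix $\Lsk$ is a sum of piecewise defined contributions of the triangles. Huang and Wang~\cite{HW25} made the $A_x$ into a quantum seed $\ssk$. Cao, Huang and Wang~\cite{CHW} then showed that $\Sk(\bP_m)$ is the quantum cluster algebra of this seed.

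\subsubsection{Categories attached to positive braids}

Continuing the programme of Hernandez and Leclerc~\cite{HL10}, Qin~\cite{Qin24a,Qin24b} and Kashiwara--Kim--Oh--Park~\cite{KKOP3} associated a monoidal category $\cC(\mathsf b)$ of $U_q'(\widehat{\mathfrak{sl}}_n)$-modules with every positive braid $\mathsf b$ on $n$ strands. Each word $\bi$ for $\mathsf b$ gives a quantum seed $\mathsf s(\bi)$, the \emph{KKOP seed}, which makes the quantum Grothendieck ring of $\cC(\mathsf b)$ a quantum cluster algebra. The word relevant to $\bP_m$ is
\begin{equation}\label{eq-word}
\bj=u^{m-2},\qquad u=(1\,2\cdots n{-}1)(1\,2\cdots n{-}2)\cdots(1\,2)(1).
\end{equation}
It represents $\Delta^{m-2}$, where $\Delta$ is the half twist.

\subsection{The categorification theorem}

Huang and Wang~\cite{HW26} connected the two constructions. Triangulate $\bP_m$ by the diagonals at the puncture $1$, and write $V=\Vc\sqcup\Vi$, where $\Vi$ consists of the frozen vertices on the edges $(1,2),\dots,(m-1,m)$. A web is \emph{balanced} if its weights on these edges vanish. The three statements below are \cite[Thm.~5.6, Thm.~5.10, Cor.~5.11]{HW26}, and the second is the main theorem of that paper.

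\begin{maintheorem}[Corollary~\ref{cor:seed}]\label{thmA}
Multiply each $A_x$, $x\in\Vc$, by the Laurent monomial in the $A_g$, $g\in\Vi$, that balances it. In the resulting seed the vertices of $\Vi$ are isolated, and the part supported on $\Vc$ has the exchange matrix and the quantum form of $\mathsf s(\bj)$.
\end{maintheorem}

Let $\Cs\subseteq\cC(\Delta^{m-2})$ consist of the subquotients of direct sums of tensor products of cuspidal modules. Let $\tC$ be its localization at the frozen modules, and let $\tC_{\Vi}$ be the category of $\Z^{\Vi}$-graded objects of $\tC$. Denote by $\Vf\subseteq\Vc$ the $n-1$ vertices that correspond to the first occurrences of the letters of $\bj$.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{thmB}
For an explicit skew-symmetric integer form $\Xi$ on $\Z^{\Vf}\oplus\Z^{\Vi}$, there is an isomorphism of $R$-algebras
\[
\Phi\colon\bigl(\cK_t(\tC_{\Vi})\otimes_{\Z[t^{\pm1/2}]}R\bigr)^{\Xi}\xrightarrow{\ \sim\ }\Sk(\bP_m).
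\]
The twist refers to a grading for which the $(q,t)$-characters of simple objects are homogeneous. Under $\Phi$, cluster monomials come from real simple objects and frozen variables from invertible objects, compatibly with mutation. At $\omega^{1/2}=1$, the skein algebra becomes the Grothendieck ring of the abelian monoidal category $\tC_{\Vi}$.
\end{maintheorem}

\begin{maincorollary}[Corollary~\ref{cor:pos}]\label{thmC}
The simple objects of $\tC_{\Vi}$ give an $R$-basis of $\Sk(\bP_m)$ with structure constants in $\Z_{\ge0}[\xi^{\pm1/2}]$.
\end{maincorollary}

Our contribution is a simpler proof. It has three steps.

The first step is the only computation. Let $\pi\colon\Z^V\to\Z^{\Vc}$ be the coordinate projection, and let $\nu(\bk)=(\nu_0(\bk),\dots,\nu_{m-1}(\bk))$ be the list of edge weights of the monomial with exponent $\bk$, where the longest Weyl group element is applied to every second weight. We show that
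\begin{equation}\label{eq-intro}
\Lsk(\bk,\bk')=\Pi_{\bj}(\pi\bk,\pi\bk')+n\sum_{i,j}\sgn(i-j)\,\bigl(\nu_i(\bk),\nu_j(\bk')\bigr),
\end{equation}
where $\Pi_{\bj}$ is the quantum form of the KKOP seed.

The second step is linear algebra. The columns of both exchange matrices have weight zero, for a general reason (Lemma~\ref{lem:homog}). The last term of~\eqref{eq-intro} therefore vanishes on the skein columns, and their projections solve the linear equations that characterize the KKOP columns.

In the third step we set $A_g=1$ for $g\in\Vi$. By~\eqref{eq-intro} this operation is multiplicative up to a bicharacter of the weights, and by the second step it commutes with mutation. It maps each non-zero homogeneous component of $\Sk(\bP_m)$ bijectively onto a homogeneous component of $\cK_t(\tC)\otimes R$, and the inverse bijections make up $\Phi$.

\subsection{Relation to earlier work}

Like~\cite{HW26}, we start from the cluster structures of~\cite{CHW} and~\cite{KKOP3}, their weight gradings, and the general localization theorem of~\cite{KKOP-loc}. None of these compares the two algebras, and no result proved in~\cite{HW26} is assumed.

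The proof in~\cite{HW26} lists and matches the arrows of two quivers, checks the weights of the exchange relations vertex by vertex, and determines the cokernel of the exchange matrix. It then evaluates both quantum forms on generators of this cokernel, and transports the cluster structure by a quasi-isomorphism. The three steps above replace all of this. The classical limit no longer needs upper cluster algebras either.

The category $\tC_{\Vi}$, the labelling of $\Vc$ by positions of $\bj$, and the use of edge weights to separate off $\Vi$ are due to Huang and Wang. So is the method of constructing braiders: Proposition~\ref{prop:braider} is a condensed form of their argument in \cite[\S4.3]{HW26}, included to make the proof complete. The characterization of an exchange matrix by a quantum form and a grading is an idea of Goodearl and Yakimov~\cite[Thm.~8.2]{GY}. The third step is in the spirit of Grabowski and Launois~\cite{GL}, who used gradings to alter the commutation relations of a quantum cluster algebra and then set a central variable equal to $1$. To our knowledge, the identity~\eqref{eq-intro} is new.

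\subsection{Organization of the paper}

Section~\ref{sec-pre} fixes notation and proves the lemma on gradings. Section~\ref{sec-skein} contains the closed formula for $\Lsk$, and Section~\ref{sec-loc} constructs $\tC$. Theorems~\ref{thmA} and~\ref{thmB} and Corollary~\ref{thmC} are proved in Section~\ref{sec-cat}.

\section{Preliminaries}\label{sec-pre}

We write $f\doteq f'$ when $f$ and $f'$ differ by a factor that is an integer power of $\xi^{1/2}$.

\subsection{Quantum cluster algebras}

We follow~\cite{BZ}. Let $\mathcal V$ be a finite set, divided into mutable and frozen vertices. A \emph{quantum seed} $\mathsf s=(Q,\Pi,M)$ has three parts. The exchange matrix $Q$ has a column $\bq_y\in\Z^{\mathcal V}$ for each mutable $y$, and its mutable part is skew-symmetric. The form $\Pi$ on $\Z^{\mathcal V}$ is integral and skew-symmetric. The elements $M(\bk)$, $\bk\in\Z^{\mathcal V}$, are an $R$-basis of a quantum torus $\bT(\mathsf s)$. We require
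\begin{equation}\label{eq-seed}
M(\bk)M(\bk')=\xi^{\frac12\Pi(\bk,\bk')}M(\bk+\bk'),\qquad \Pi(\bq_y,\be_x)=2n\,\delta_{x,y}.
\end{equation}
The cluster variables of $\mathsf s$ are the $A_x=M(\be_x)$.

Mutation $\mu_y$ changes $Q$ by the usual matrix mutation, which commutes with the deletion of frozen rows. It replaces $A_y$ by $A_y'=M(\bb^+-\be_y)+M(\bb^--\be_y)$, where $\bb^\pm=[\pm\bq_y]_+$ are the positive and negative parts of $\bq_y$. By~\eqref{eq-seed},
\begin{equation}\label{eq-exchange}
A_yA_y'\doteq M(\bb^+)+t\,M(\bb^-).
\end{equation}
For a sequence of mutations $\mu$, let $M^\mu$ be the frame of $\mu(\mathsf s)$. The \emph{cluster monomials} are the $M^\mu(\bk)$ with $k_y\ge0$ for all mutable $y$. They generate the algebra $\sA(\mathsf s)$. Those with $\bk\ge0$ generate a subalgebra $\sA^+(\mathsf s)$, whose localization at the frozen variables is $\sA(\mathsf s)$. The Laurent phenomenon states that $\sA(\mathsf s)\subseteq\bT(\mu(\mathsf s))$ for every $\mu$ \cite[\S5]{BZ}.

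The \emph{bar involution} of $\bT(\mathsf s)$ is the anti-automorphism that fixes every $M(\bk)$ and inverts $\omega^{1/2}$. It fixes all cluster monomials \cite[\S6]{BZ}. Note that $f\doteq f'$ implies $f=f'$ when both elements are bar-invariant.

\subsection{Gradings and weights}

\begin{lemma}\label{lem:homog}
Suppose that the $R$-algebra $\sA(\mathsf s)$ is graded by an abelian group and that the $A_x$ are homogeneous. Put $\deg\bk=\sum_xk_x\deg A_x$.
\begin{enumerate}
\item The grading is the restriction of the grading of $\bT(\mathsf s)$ in which $M(\bk)$ has degree $\deg\bk$.
\item We have $\deg\bq_y=0$ for all mutable $y$, and all cluster monomials are homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f\in\sA(\mathsf s)$ be homogeneous. For $\bd\gg0$, the homogeneous element $M(\bd)f$ is a combination of the $M(\bk)$ with $\bk\ge0$. These are homogeneous and linearly independent, so those that occur have degree $\deg\bd+\deg f$.

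(b) Suppose that $\deg\bb^+\ne\deg\bb^-$. Then~\eqref{eq-exchange} gives $A_yf\doteq M(\bb^+)$ for a homogeneous component $f\in\sA(\mathsf s)$ of $A'_y$. Read this equation in $\bT(\mu_y(\mathsf s))$. There $M(\bb^+)$ is a unit, whereas $A_y$ is a sum of two distinct monomials and so is not a unit. This is a contradiction. Hence $\deg\bq_y=0$, and $A'_y$ is homogeneous by (a). Now repeat the argument for the mutated seeds.
\end{proof}

Let $\mathsf P\supseteq\mathsf Q$ be the weight and root lattices of $\mathfrak{sl}_n$, with fundamental weights $\varpi_i=\varepsilon_1+\dots+\varepsilon_i$, simple roots $\alpha_i$, simple reflections $s_i$ and longest Weyl group element $w_0$. Thus $\varpi_0=\varpi_n=0$ and $w_0\varpi_i=-\varpi_{n-i}$. The invariant form is normalized by $(\alpha_i,\alpha_i)=2$. For $0\le i,j\le n$ put
\begin{equation}\label{eq-kappa}
\kappa(i,j)=n(\varpi_i,\varpi_j)=n\min(i,j)-ij,\qquad\text{so that}\qquad \kappa(n-i,j)=\kappa(i,n-j)=-n(w_0\varpi_i,\varpi_j).
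\end{equation}
For $\eta=(\eta_0,\dots,\eta_{m-1})$ and $\eta'$ in $\mathsf P^m$, define
\[
|\eta|=\sum_i\eta_i,\qquad \Omega(\eta,\eta')=n\sum_{i,j}\sgn(i-j)\,(\eta_i,\eta'_j),
\]
where $\sgn0=0$. The form $\Omega$ is skew-symmetric and takes integer values.

\section{The reduced skein algebra and its quantum form}\label{sec-skein}

The algebra $\Sk=\Sk(\bP_m)$ is spanned by the stated $n$-webs in the thickened polygon, modulo the relations of~\cite{LS} with parameter $t$ and the ideal of bad arcs of~\cite{LY}. We use it only through its seed and its grading, which we now recall.

\subsection{The quantum cluster structure}

Number the punctures $1,\dots,m$ clockwise. Let $E_i=(i+1,i+2)$, $0\le i\le m-1$, be the boundary edges, with $E_{m-1}=(m,1)$, and let $T_l=(1,l+1,l+2)$, $1\le l\le m-2$, be the triangles. A \emph{small vertex} $(a,b,c)^l$ is a point of $T_l$, other than a corner, whose barycentric coordinates $a,b,c$ are non-negative integers with sum $n$. On a diagonal we have $(a,0,c)^l=(a,c,0)^{l+1}$, and we always use the first name. Thus $c=0$ occurs only on $E_0$. The frozen vertices are those on the boundary, and the others form the set $\Vm$. Put
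\[
\Vc=\{(a,b,c)^l\in V\mid a,c\ge1\},\qquad \Vi=V\setminus\Vc .
\]
Then $\Vi$ consists of the vertices $(k,n-k,0)^1$ on $E_0$ and $(0,k,n-k)^l$ on $E_l$, where $0<k<n$ and $1\le l\le m-2$.

The element $A_x$, $x=(a,b,c)^l$, is a normalized web with a single source and three legs. The legs consist of $a$, $b$ and $c$ parallel strands and end on $E_0$, $E_l$ and $E_{l+1}$, respectively. A leg with $k$ strands carries the states $n-k+1,\dots,n$. The \emph{skeleton} of $x$ records the part of this web in each triangle that it meets:
\[
\sk_i(x)=(a,0,n-a)\quad(i<l),\qquad \sk_l(x)=(a,b,c),\qquad \sk_{l+1}(x)=(n-c,c,0).
\]
For triples $p=(a,b,c)$ and $p'=(a',b',c')$ of non-negative integers with sum $n$, let
\[
\varsigma(p,p')=\begin{cases}
ab'-ba'&\text{if }(a-a')(b-b')\ge0,\\
bc'-cb'&\text{if }(b-b')(c-c')\ge0,\\
ca'-ac'&\text{if }(c-c')(a-a')\ge0.
\end{cases}
\]
The three rules agree where they overlap. The function $\varsigma$ is skew-symmetric and invariant under cyclic rotation of the coordinates. It vanishes if $p$ and $p'$ lie on a common side, or if one of them is a corner. The L\^e--Yu matrix, divided by $n$, is
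\begin{equation}\label{eq-LY}
\Lsk(x,x')=\sum_i\varsigma\bigl(\sk_i(x),\sk_i(x')\bigr),
\end{equation}
where the sum runs over the triangles $T_i$ for which both skeletons are defined.

\begin{theorem}[{\cite{LY,HW25}, \cite[\S2.5, Thm.~5.1]{CHW}}]\label{thm:CHW}
The $A_x$ are the cluster variables of a quantum seed $\ssk=(Q,\Lsk,M)$, and $\Sk=\sA(\ssk)$.
\end{theorem}

The entries of $Q$ will play no role. In~\cite{CHW} the parameter is inverted and both matrices have the opposite sign, which does not affect the statement.

\subsection{Edge weights}

An endpoint with state $i$ has weight $\varepsilon_{n+1-i}$ if its strand points towards the boundary, and $-\varepsilon_i$ otherwise. Adding the weights of the endpoints on $E_i$ gives the edge weight $\wt_{E_i}$ of a web. The edge weights grade the stated skein algebra \cite[Prop.~4.1]{LY}, and they grade $\Sk$ because bad arcs are homogeneous. We give a web the degree $(w_0^i\wt_{E_i})_{0\le i\le m-1}$, and write
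\[
\Sk=\bigoplus_{\eta\in\mathsf P^m}\Sk_\eta .
\]
Let $\nu\colon\Z^V\to\mathsf P^m$ send $\bk$ to the degree of $M(\bk)$, and put $\nu(x)=\nu(\be_x)$. A leg with $k$ strands has weight $\varpi_k$. Hence for $x=(a,b,c)^l$ we have
\begin{equation}\label{eq-nu}
\nu_0(x)=\varpi_a,\qquad \nu_l(x)=w_0^l\varpi_b,\qquad \nu_{l+1}(x)=w_0^{l+1}\varpi_c,
\end{equation}
and the other components of $\nu(x)$ are zero.

\begin{lemma}\label{lem:iso}
The map $\nu$ restricts to an isomorphism from $\Z^{\Vi}$ onto $\{\eta\in\mathsf P^m\mid|\eta|=0\}$.
\end{lemma}

\begin{proof}
Let $g\in\Vi$ be the vertex with parameter $k$ on $E_i$. By~\eqref{eq-nu}, $\nu(g)$ has the entry $\rho_g:=w_0^i\varpi_k$ in place $i$, the entry $-\rho_g$ in place $i+1$, and zeros elsewhere. For each $i\le m-2$, the $\rho_g$ form a basis of $\mathsf P$.
\end{proof}

\subsection{A closed formula for the quantum form}

\begin{proposition}\label{prop:closed}
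Let $x=(a,b,c)^l$ and $x'=(a',b',c')^{l'}$ satisfy $(l,c)\le(l',c')$ lexicographically, and put $\eta=\nu(x)$, $\eta'=\nu(x')$. Then
\begin{equation}\label{eq-closed}
\Lsk(x,x')=-n\bigl(|\eta|,\,2\varpi_{a'}-|\eta'|\bigr)+\Omega(\eta,\eta').
\end{equation}
\end{proposition}

\begin{proof}
Since $\varpi_{a'}=\eta_0'$, the right-hand side expands to
\begin{equation}\label{eq-expand}
-n(\eta_0,\eta_0')+n\sum_{i\ge1}(\eta_i,\eta_i')+2n\sum_{i>j\ge1}(\eta_i,\eta_j').
\end{equation}
For the left-hand side we use the following formula, valid for any two triples with $c\le c'$:
\begin{equation}\label{eq-triangle}
\varsigma\bigl((a,b,c),(a',b',c')\bigr)=-\kappa(a,a')+\kappa(b,b')+c\,(a'-b').
\end{equation}
To check it, substitute $c=n-a-b$. The right-hand side of~\eqref{eq-triangle} becomes
\[
ab'-ba'+n[a'-a]_+-n[b'-b]_+ .
\]
As $c\le c'$, at most one of the inequalities $a<a'$ and $b<b'$ holds. The expression equals $ca'-ac'$ if the first holds, $bc'-cb'$ if the second holds, and $ab'-ba'$ if neither does. In each case this is $\varsigma$.

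The triangles $T_i$ with $i<l$ contribute nothing to~\eqref{eq-LY}, because there the two skeletons lie on a common side.

\emph{The case $l=l'$.} The triangle $T_{l+1}$, if present, contributes nothing for the same reason. So $\Lsk(x,x')$ is given by~\eqref{eq-triangle}. By~\eqref{eq-nu} and~\eqref{eq-kappa}, the expression~\eqref{eq-expand} equals
\[
-\kappa(a,a')+\kappa(b,b')+\kappa(c,c')-2\kappa(n-c,b').
\]
The two agree, since $c\le c'$ gives $\kappa(c,c')=c(a'+b')$ and $\kappa(n-c,b')=cb'$.

\emph{The case $l<l'$.} By rotation, skew-symmetry and~\eqref{eq-triangle}, the triangles $T_l$ and $T_{l+1}$ contribute
\begin{align*}
-\varsigma\bigl((n-a',a',0),(c,a,b)\bigr)&=\kappa(n-a',c)-\kappa(a,a'),\\
\varsigma\bigl((n-c,c,0),\sk_{l+1}(x')\bigr)&=-\kappa(n-c,a')+\delta_{l+1,l'}\,\kappa(c,b').
\end{align*}
Their sum is $-\kappa(a,a')+\delta_{l+1,l'}\,\kappa(c,b')$, and by~\eqref{eq-nu} this is~\eqref{eq-expand}.
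\end{proof}

\section{The category $\cC(\mathsf b)$ and its localization}\label{sec-loc}

In this section $\bi=(i_1,\dots,i_r)$ is a word for a positive braid $\mathsf b$ that contains each of the letters $1,\dots,n-1$. Modules are finite-dimensional integrable $U_q'(\widehat{\mathfrak{sl}}_n)$-modules over the algebraic closure $\Bbbk$ of $\mathbb C(q)$. A simple object is \emph{real} if its tensor square is simple.

\subsection{The KKOP seed}

Fix a $Q$-datum, and let $C_1,\dots,C_r$ be the affine cuspidal modules of $\bi$ \cite[(4.4)]{KKOP3}. The category $\cC=\cC(\mathsf b)$ is generated by $\mathbf 1$ and the $C_s$ under tensor products, subquotients and extensions. The simple module $\mathsf M_s$ is the head of the tensor product, in decreasing order, of the $C_{s'}$ with $s'\le s$ and $i_{s'}=i_s$. The \emph{frozen module} $F_i$ is $\mathsf M_s$ for the last occurrence $s$ of the letter $i$. The quantum Grothendieck ring $\cK_t(\cC)$ is the $\Z[t^{\pm1/2}]$-algebra generated by the $(q,t)$-characters $[S]_t$ of the simple objects. Put
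\[
w_{\le s}=s_{i_1}\cdots s_{i_s},\qquad \gamma_s=\varpi_{i_s}-w_{\le s}\varpi_{i_s}\in\mathsf Q .
\]

For modules $F$ and $X$, the universal $R$-matrix is a $\Bbbk((z))$-linear map
\[
\cR_{F,X}\colon\Bbbk((z))\otimes F\otimes X\to\Bbbk((z))\otimes X\otimes F,
\]
which is a module map when $X$ is given the spectral parameter $z$ \cite{Kas02}, \cite[\S2.2]{KKKO15}. It is natural in $X$, and
\begin{equation}\label{eq-hex}
\cR_{F,\mathbf 1}=\id,\qquad \cR_{F,X\otimes Y}=(\id_X\otimes\cR_{F,Y})(\cR_{F,X}\otimes\id_Y).
\end{equation}

We take the following facts from the literature.

\begin{theorem}\label{thm:KKOP}\leavevmode
\begin{enumerate}
\item {\rm(\cite{FR,Nak04,VV}, \cite[\S6.1]{KKOP3})} The Grothendieck ring $K(\cC)$ is a commutative domain. The $[S]_t$ form a basis of $\cK_t(\cC)$ and are fixed by an anti-involution that inverts $t^{1/2}$. Their structure constants lie in $\Z_{\ge0}[t^{\pm1/2}]$ and specialize at $t^{1/2}=1$ to the composition multiplicities of tensor products.
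\item {\rm(\cite[\S8.4, Thms.~9.7, 9.12]{KKOP3}; see also \cite{Qin24a,Qin24b})} The $[\mathsf M_s]_t$ are the cluster variables of a quantum seed $\mathsf s(\bi)=(Q_{\bi},\Pi_{\bi},M_{\bi})$ whose frozen variables are the $[F_i]_t$, with
\begin{equation}\label{eq-KKOP}
\Pi_{\bi}(s,s')=-n\,(\gamma_s,\,2\varpi_{i_{s'}}-\gamma_{s'})\qquad(s\le s').
\end{equation}
We have $\cK_t(\cC)\otimes R=\sA^+(\mathsf s(\bi))$, and each cluster monomial with non-negative exponents is the $(q,t)$-character of a real simple object.
\item {\rm(\cite[\S3, (4.4), Thm.~6.2]{KKOP3})} The algebra $\cK_t(\cC)$ is $\mathsf Q$-graded. Every $[S]_t$ is homogeneous, and $[C_s]_t$ has degree $w_{\le s-1}\alpha_{i_s}$.
\item {\rm(\cite[Thm.~5.16, Prop.~1.2]{KKOP3})} Each $F_i$ is real and commutes with each $C_s$: some $\Bbbk((z))^\times$-multiple of $\cR_{F_i,C_s}$ has entries in $\Bbbk[z^{\pm1}]$ and is invertible at $z=1$.
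\end{enumerate}
\end{theorem}

The anti-involution in (a) fixes the $[\mathsf M_s]_t$, so it is the restriction of the bar involution of $\bT(\mathsf s(\bi))$.

The grading in (c) is, up to sign, the weight grading of the bosonic extension. It extends to the localization $\sA(\mathsf s(\bi))$. The degree of $[\mathsf M_s]_t$ is the sum of the degrees of the $[C_{s'}]_t$ used to define it, and this sum telescopes to $\gamma_s$. We write $\gamma(\bk)=\sum_sk_s\gamma_s$. If $s$ is a first occurrence, then $\gamma_s$ equals $\alpha_{i_s}$ modulo the simple roots of earlier letters. These $n-1$ weights therefore form a basis of $\mathsf Q$.

\subsection{Braiders}

Let $\Cs$ be the full subcategory of subquotients of finite direct sums of tensor products of the $C_s$. It is closed under subquotients, direct sums and tensor products. The modules whose composition factors lie in $\Cs$ are closed under the three operations that generate $\cC$, so $\Cs$ contains every simple object of $\cC$.

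A \emph{braider} on an object $F$ is a natural family of morphisms $R_F(X)\colon F\otimes X\to X\otimes F$ that satisfies the identities~\eqref{eq-hex}.

\begin{proposition}\label{prop:braider}
Each frozen module $F$ has a braider on $\Cs$ that consists of isomorphisms.
\end{proposition}

\begin{proof}
Let $\cO\subseteq\Bbbk((z))$ be the ring of rational functions regular at $z=1$. Since $\Bbbk^\times$ is divisible, evaluation at $1$ extends from $\cO^\times$ to a homomorphism $\chi\colon\Bbbk((z))^\times\to\Bbbk^\times$. Say that $f\in\Bbbk((z))^\times$ \emph{normalizes} a module $X$ if $f\cR_{F,X}$ is an invertible matrix over $\cO$. In that case put
\[
R_F(X)=\chi(f)^{-1}(f\cR_{F,X})|_{z=1}.
\]
For $X\ne0$ the coset $f\cO^\times$ is determined by $X$, and we call it the \emph{type} of $X$. In particular, the isomorphism $R_F(X)$ does not depend on $f$.

By naturality, $\cR_{F,X}$ is block triangular with respect to any submodule of $X$. Hence the modules normalized by $f$ are closed under subquotients and direct sums, and $R_F$ is natural on them. By~\eqref{eq-hex}, normalizers multiply under tensor products, and $R_F$ satisfies~\eqref{eq-hex} on modules that have a type. By Theorem~\ref{thm:KKOP}(d), every tensor product of cuspidal modules has a type.

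Modules of different types share no composition factor, so there is no non-zero map between them. Moreover, a submodule $Y$ of a direct sum of modules of distinct types is the direct sum of its projections. Indeed, it lies in that sum, and its length is at least as large, because the projections are quotients of $Y$ with no composition factor in common. Thus every object of $\Cs$ is uniquely a direct sum of modules of distinct types, and morphisms respect these decompositions. Defining $R_F$ summand by summand gives the braider.
\end{proof}

If $F$ is real, $S$ is simple and $F\otimes S\cong S\otimes F$, then $F\otimes S$ is simple \cite[\S3]{KKKO15}. For $\lambda\in\Z_{\ge0}^{n-1}$ write $F^\lambda=\bigotimes_iF_i^{\otimes\lambda_i}$. It follows by induction that
\[
S_\lambda:=S\otimes F^\lambda\cong F^\lambda\otimes S
\]
is simple for every simple $S\in\cC$. By Schur's lemma, $R_{F_i}(F_i)$ and $R_{F_j}(F_i)R_{F_i}(F_j)$ are then non-zero scalars. This says that the braiders form a \emph{real commuting family}.

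\subsection{The localized category}

\begin{theorem}[{\cite[\S2; Props.~2.6, 2.9, Thm.~2.7]{KKOP-loc}}]\label{thm:loc}
Let $(F_i,R_{F_i})_{1\le i<n}$ be a real commuting family of braiders in a $\Bbbk$-linear abelian monoidal category $\mathcal T$ with exact tensor product. There are a category $\widetilde{\mathcal T}$ of the same kind and an exact monoidal functor $\Upsilon\colon\mathcal T\to\widetilde{\mathcal T}$, which is universal among monoidal functors making all $F_i$ and all $R_{F_i}(X)$ invertible.

The objects of $\widetilde{\mathcal T}$ are the pairs $(X,\lambda)$ with $X\in\mathcal T$ and $\lambda\in\Z^{n-1}$. We have $\Upsilon(X)=(X,0)$, $(X,\lambda)\otimes(X',\lambda')=(X\otimes X',\lambda+\lambda')$, and $(\mathbf 1,\lambda)\cong\Upsilon(F^\lambda)$ for $\lambda\ge0$. Furthermore,
\begin{equation}\label{eq-Hom}
\Hom\bigl((X,\lambda),(X',\lambda')\bigr)=\varinjlim_\delta\Hom\bigl(F^{\delta+\lambda}\otimes X,\ X'\otimes F^{\delta+\lambda'}\bigr).
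\end{equation}
The transition maps tensor with the $F_i$ and compose with braiders. Up to isomorphisms of source and target, the morphism represented by $f$ is $\Upsilon(f)\otimes(\mathbf 1,-\delta)$.
\end{theorem}

Let $\tC$ be the category obtained from $\mathcal T=\Cs$. Write $[F]_t^\lambda=\prod_i[F_i]_t^{\lambda_i}$ for $\lambda\in\Z^{n-1}$.

\begin{proposition}\label{prop:Kloc}\leavevmode
\begin{enumerate}
\item The objects of $\tC$ have finite length, and the simple ones are the $(S,\lambda)$ with $S\in\cC$ simple. The ring $K(\tC)$ is the localization of $K(\cC)$ at the $[F_i]$.
\item For a simple object $X=(S,\lambda)$, the set $t^{\Z/2}[S]_t[F]_t^\lambda$ has a unique bar-invariant element $[X]_t$, which depends only on the isomorphism class of $X$. These elements form a homogeneous $R$-basis of $\sA(\mathsf s(\bi))$. Its structure constants lie in $\Z_{\ge0}[t^{\pm1/2}]$ and specialize to those of $K(\tC)$.
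\item Every cluster monomial of $\sA(\mathsf s(\bi))$ equals $[X]_t$ for a real simple object $X$.
\end{enumerate}
\end{proposition}

We call $[X]_t$ the \emph{$(q,t)$-character} of $X$. The $\Z[t^{\pm1/2}]$-span of these characters is the \emph{quantum Grothendieck ring} $\cK_t(\tC)$. Thus $\cK_t(\tC)\otimes R=\sA(\mathsf s(\bi))$.

\begin{proof}
(a) The braiders are isomorphisms, so the transition maps in~\eqref{eq-Hom} are injective and $(S,\lambda)\ne0$. A non-zero morphism to $(S,\lambda)$ is represented by a non-zero map to the simple module $S_{\delta+\lambda}$, and is therefore an epimorphism. Hence $(S,\lambda)$ is simple. By exactness, a composition series of $X$ gives one of $(X,\lambda)$. By~\eqref{eq-Hom} again,
\begin{equation}\label{eq-simples}
(S,\lambda)\cong(S',\lambda')\iff S_{\delta+\lambda}\cong S'_{\delta+\lambda'}\ \text{ for }\delta\gg0 .
\end{equation}
This gives the description of $K(\tC)$.

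(b) Since $S\otimes F_i$ is simple, Theorem~\ref{thm:KKOP}(a) gives $[S]_t[F_i]_t\in t^{\Z/2}[S\otimes F_i]_t$. Applying the bar involution shows that $[S]_t$ and $[F_i]_t$ commute up to an integer power of $t$. So the bar-invariant element $[X]_t$ exists and is unique, and
\[
[X]_t[F]_t^\delta\in t^{\Z/2}[S_{\delta+\lambda}]_t\qquad(\delta\gg0).
\]
Together with~\eqref{eq-simples}, this shows that isomorphic simple objects have the same character, and that the characters of non-isomorphic ones are linearly independent. They are homogeneous, and they span the localization $\sA(\mathsf s(\bi))$ of $\cK_t(\cC)\otimes R$.

The composition factors of $(S,\lambda)\otimes(S',\lambda')$ are the $(S'',\lambda+\lambda')$, where $S''$ runs through those of $S\otimes S'$. Moving the frozen factors to the right expands the product of the two characters in the $[(S'',\lambda+\lambda')]_t$. The coefficients are those of $[S]_t[S']_t$, multiplied by powers of $t^{1/2}$.

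(c) By Theorem~\ref{thm:KKOP}(b), a cluster monomial is $\doteq[S]_t[F]_t^\lambda$ with $S$ real. Being bar-invariant, it equals $[(S,\lambda)]_t$. The object $(S,\lambda)$ is real because $(S\otimes S,2\lambda)$ is simple.
\end{proof}

\section{Monoidal categorification of $\Sk(\bP_m)$}\label{sec-cat}

From now on the word is $\bj=u^{m-2}$, as in~\eqref{eq-word}. We write $\cK'=\cK_t(\tC)\otimes R=\sA(\mathsf s(\bj))$, with its grading $\cK'=\bigoplus_{\beta\in\mathsf Q}\cK'_\beta$. The columns of the exchange matrices of $\ssk$ and $\mathsf s(\bj)$ are denoted by $\bq_y$ and $\bq^{\bj}_y$.

\subsection{Comparison of the two seeds}

Identify $x=(a,b,c)^l\in\Vc$ with the position of the letter $a$ in the $c$-th block $(1\,2\cdots n{-}c)$ of the $l$-th copy of $u$. This is a bijection from $\Vc$ to the positions of $\bj$, and it orders $\Vc$ lexicographically by $(l,c,a)$. The last occurrences are the vertices with $l=m-2$ and $b=0$, so the two seeds have the same mutable vertices. The first occurrences form the set $\Vf$ of core vertices with $l=c=1$. Let $\pi\colon\Z^V\to\Z^{\Vc}$ be the coordinate projection.

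\begin{theorem}\label{thm:compare}
For $\bk,\bk'\in\Z^V$ and $y\in\Vm$ we have
\begin{enumerate}
\item $|\nu(\bk)|=\gamma(\pi\bk)$;
\item $\Lsk(\bk,\bk')=\Pi_{\bj}(\pi\bk,\pi\bk')+\Omega(\nu(\bk),\nu(\bk'))$;
\item $\pi\bq_y=\bq_y^{\bj}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Both sides vanish on $\Z^{\Vi}$, by Lemma~\ref{lem:iso}. Let $x=(a,b,c)^l\in\Vc$. Then
\[
w_{\le x}=w_0^{l-1}\,(s_1\cdots s_{n-1})\cdots(s_1\cdots s_{n-c+1})\,(s_1\cdots s_a),
\]
with $c$ bracketed factors. The cycle $s_1\cdots s_k$ sends $i$ to $i+1$ for $i\le k$, so these factors together carry $\{1,\dots,a\}$ to $\{c+1,\dots,c+a\}$. Hence
\[
\gamma_x=\varpi_a-w_0^{l-1}(\varpi_{n-b}-\varpi_c)=\varpi_a+w_0^l\varpi_b+w_0^{l+1}\varpi_c=|\nu(x)|.
\]

(b) By skew-symmetry it suffices to take $\bk=\be_x$ and $\bk'=\be_{x'}$ with $(l,c,a)\le(l',c',a')$. We must show that the first term of~\eqref{eq-closed} is $\Pi_{\bj}(\pi\be_x,\pi\be_{x'})$. If both vertices lie in $\Vc$, this is~\eqref{eq-KKOP} combined with (a). If $x\in\Vi$, the term vanishes because $|\nu(x)|=0$. If $x\in\Vc$ and $x'\in\Vi$, then $x'$ is not on $E_0$, whose vertices come first in the order. So $a'=0$ and $|\nu(x')|=0$, and the term vanishes again.

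(c) By Lemma~\ref{lem:homog}, $\gamma(\bq_y^{\bj})=0$ and $\nu(\bq_y)=0$. Consider the map
\[
\ker\gamma\longrightarrow\Z^{\Vm},\qquad \bk\longmapsto\bigl(\Pi_{\bj}(\bk,\be_x)\bigr)_{x\in\Vm}.
\]
By~\eqref{eq-seed} it sends $\bq^{\bj}_y$ to $2n\be_y$ for every $y$, so its image has full rank. Since $\gamma\colon\Z^{\Vc}\to\mathsf Q$ is onto, the source has rank $|\Vc|-(n-1)=|\Vm|$. The map is therefore injective. By (a), $\pi\bq_y$ lies in $\ker\gamma$, and by (b) and~\eqref{eq-seed} its image is also $2n\be_y$.
\end{proof}

\begin{definition}\label{def:Xi}
Identify $\Z^{\Vf}$ with $\mathsf Q$ by means of $\gamma$, and put $\Gamma=\Z^{\Vf}\oplus\Z^{\Vi}=\mathsf Q\oplus\Z^{\Vi}$. By Lemma~\ref{lem:iso}, the map
\[
d(\beta,\bc)=(0,\dots,0,\beta)+\nu(\bc)
\]
is an isomorphism from $\Gamma$ onto $\{\eta\in\mathsf P^m\mid|\eta|\in\mathsf Q\}$, and $|d(\beta,\bc)|=\beta$. For $\theta,\theta'\in\Gamma$ we set
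\[
\Xi(\theta,\theta')=\Omega\bigl(d(\theta),d(\theta')\bigr).
\]
\end{definition}

With $\rho_g$ as in the proof of Lemma~\ref{lem:iso}, we have $\Omega(\nu(g),\eta)=-n(\rho_g,\eta_i+\eta_{i+1})$ for $g\in\Vi$ on $E_i$. So, up to skew-symmetry, the only entries of $\Xi$ that can be non-zero are
\[
\Xi(\be_g,\be_{g'})=-n(\rho_g,\rho_{g'})\quad(g\in E_i,\ g'\in E_{i+1}),\qquad \Xi(\be_g,\beta)=-n(\rho_g,\beta)\quad(g\in E_{m-2},\ \beta\in\mathsf Q).
\]

We can now read off Theorem~\ref{thmA}, although the proof of Theorem~\ref{thmB} will not use it. For $\bk\in\Z^{\Vc}$ and $\bc\in\Z^{\Vi}$, Lemma~\ref{lem:iso} and Theorem~\ref{thm:compare}(a) give a unique vector $\mathsf G(\bk+\bc)\in\Z^V$ with projection $\bk$ and degree $d(\gamma(\bk),\bc)$. The automorphism $\mathsf G$ fixes $\Z^{\Vi}$, and $M(\mathsf G\be_x)$ is the balanced multiple of $A_x$ for $x\in\Vc$. The seed $\ssk^\qc$ of Theorem~\ref{thmA} is $\ssk$ written in these coordinates: it has frame $M\circ\mathsf G$, columns $\mathsf G^{-1}\bq_y$ and form $\Lambda^\qc=\Lsk(\mathsf G\,\cdot\,,\mathsf G\,\cdot\,)$.

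\begin{corollary}\label{cor:seed}
The columns of $\ssk^\qc$ are the $\bq^{\bj}_y$, and
\[
\Lambda^\qc(\bk+\bc,\bk'+\bc')=\Pi_{\bj}(\bk,\bk')+\Xi\bigl((\gamma(\bk),\bc),(\gamma(\bk'),\bc')\bigr).
\]
In particular, the vertices of $\Vi$ are isolated, and the sub-seed $\mathsf s^\qc_{\rm core}$ on $\Vc$ has the exchange matrix and the form of $\mathsf s(\bj)$.
\end{corollary}

\begin{proof}
The vector $\bq_y$ has projection $\bq_y^{\bj}$ and degree $0$, so it equals $\mathsf G\bq_y^{\bj}$. The formula is Theorem~\ref{thm:compare}(b), and $\Xi$ vanishes on $\mathsf Q\times\mathsf Q$.
\end{proof}

\subsection{Setting the extra frozen variables equal to $1$}

We also write $\pi$ for the $R$-linear map
\[
\pi\colon\bT(\ssk)\to\bT(\mathsf s(\bj)),\qquad M(\bk)\mapsto M_{\bj}(\pi\bk).
\]
It commutes with the bar involutions. By Lemma~\ref{lem:homog}(a), the gradings of $\Sk$ and $\cK'$ come from those of the two tori. By Theorem~\ref{thm:compare}(a),(b), the map $\pi$ sends degree $\eta$ to degree $|\eta|$, and
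\begin{equation}\label{eq-mult}
\pi(ff')=\xi^{\frac12\Omega(\eta,\eta')}\,\pi(f)\,\pi(f')\qquad(f\in\Sk_\eta,\ f'\in\Sk_{\eta'}).
\end{equation}

\begin{proposition}\label{prop:pi}\leavevmode
\begin{enumerate}
\item For every cluster monomial of $\Sk$ we have $\pi(M^\mu(\bk))=M_{\bj}^\mu(\pi\bk)$.
\item If $|\eta|\in\mathsf Q$, then $\pi$ maps $\Sk_\eta$ bijectively onto $\cK'_{|\eta|}$. Otherwise $\Sk_\eta=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cluster monomials are homogeneous by Lemma~\ref{lem:homog}, so~\eqref{eq-mult} applies to their products.

(a) Deleting frozen rows commutes with matrix mutation, so Theorem~\ref{thm:compare}(c) persists along every mutation sequence. Assume the claim for $\mu$ and mutate once more, at $y$. Let $A_y,A_y'$ and $B_y,B_y'$ be the variables exchanged in $\Sk$ and in $\cK'$. By~\eqref{eq-mult} and~\eqref{eq-exchange},
\[
B_y\,\pi(A_y')\doteq\pi(A_yA_y')\doteq M_{\bj}^\mu(\pi\bb^+)+t\,M_{\bj}^\mu(\pi\bb^-)\doteq B_yB_y' .
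\]
Thus $\pi(A'_y)\doteq B'_y$, and by~\eqref{eq-mult} the claim holds for $\mu_y\mu$ up to a power of $\xi^{1/2}$. Both of its sides are bar-invariant, so they are equal.

(b) The last assertion follows from Theorem~\ref{thm:compare}(a). By Lemma~\ref{lem:iso}, a vector $\bk$ is determined by $\pi\bk$ and $\nu(\bk)$, so $\pi$ is injective on $\Sk_\eta$.

Both algebras are spanned by products of cluster monomials, so $\pi(\Sk)=\cK'$ by (a) and~\eqref{eq-mult}. Hence $\cK'_\beta$ is the sum of the $\pi(\Sk_\eta)$ with $|\eta|=\beta$. These submodules all coincide. Indeed, any two such degrees differ by $\nu(\bc)$ for some $\bc\in\Z^{\Vi}$, and $M(\bc)$ is a unit of $\Sk$ of that degree with $\pi(M(\bc))=1$.
\end{proof}

\subsection{The main theorem}

Let $\tC_{\Vi}$ be the category of finitely supported $\Z^{\Vi}$-graded objects of $\tC$, and write $X\langle\bc\rangle$ for $X$ placed in degree $\bc$. It is an abelian monoidal category, with $X\langle\bc\rangle\otimes X'\langle\bc'\rangle=(X\otimes X')\langle\bc+\bc'\rangle$. Its simple objects are the $X\langle\bc\rangle$ with $X$ simple. Their $(q,t)$-characters are by definition the $[X]_tZ^{\bc}$, where the $Z_g$, $g\in\Vi$, are central variables. They span $\cK_t(\tC_{\Vi})=\cK_t(\tC)[Z_g^{\pm1}]$, and
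\[
\cK_{\rm ext}:=\cK_t(\tC_{\Vi})\otimes R=\bigoplus_{(\beta,\bc)\in\Gamma}\cK'_\beta Z^{\bc}
\]
is a $\Gamma$-graded algebra in which they are homogeneous. The \emph{twist} $\cK_{\rm ext}^\Xi$ is the same $R$-module, with product $f*f'=\xi^{\frac12\Xi(\theta,\theta')}ff'$ for $f,f'$ of degrees $\theta,\theta'$.

\begin{theorem}\label{thm:main}
For $f\in\cK'_\beta$ and $\bc\in\Z^{\Vi}$, let $\Phi(fZ^{\bc})$ be the unique element of $\Sk_{d(\beta,\bc)}$ whose image under $\pi$ is $f$. This defines an isomorphism of $R$-algebras
\[
\Phi\colon\cK_{\rm ext}^\Xi\xrightarrow{\ \sim\ }\Sk(\bP_m),
\]
with $\Phi([\mathsf M_x]_t)=M(\mathsf G\be_x)$ for $x\in\Vc$ and $\Phi(Z_g)=A_g$ for $g\in\Vi$. It has the following properties.
\begin{enumerate}
\item Let $M_{\bj}^\mu(\bk)$ be a cluster monomial of $\cK'$, and write it as $[X]_t$ with $X\in\tC$ real simple. Then $\Phi$ maps the characters of the real simple objects $X\langle\bc\rangle$, $\bc\in\Z^{\Vi}$, bijectively onto the cluster monomials $M^\mu(\bk+\bc')$, $\bc'\in\Z^{\Vi}$. Every cluster monomial of $\Sk(\bP_m)$ arises in this way, and the frozen variables arise from invertible objects.
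\item At $\omega^{1/2}=1$, the map $\Phi$ becomes a ring isomorphism $K(\tC_{\Vi})\cong\Sk(\bP_m)\otimes_R\Z$. This ring is the classical cluster algebra of $\ssk$. Its cluster monomials are classes of real simple objects, and its frozen variables are classes of invertible objects.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:pi}(b) and Definition~\ref{def:Xi}, $\Phi$ is a well-defined $R$-linear bijection. The stated values hold because they have the right degrees and projections. Let $fZ^{\bc}$ and $f'Z^{\bc'}$ have degrees $\theta$ and $\theta'$. Then $\Phi(fZ^{\bc})\Phi(f'Z^{\bc'})$ has degree $d(\theta+\theta')$, and by~\eqref{eq-mult} its image under $\pi$ is $\xi^{\frac12\Xi(\theta,\theta')}ff'$. It therefore equals $\Phi(fZ^{\bc}*f'Z^{\bc'})$.

(a) The object $X$ exists by Proposition~\ref{prop:Kloc}(c). Let $\beta$ be the degree of $[X]_t$. Each $M^\mu(\bk+\bc')$ is homogeneous, and its image under $\pi$ is $[X]_t$ by Proposition~\ref{prop:pi}(a). As $\bc'$ varies, its degree runs once through the $\eta$ with $|\eta|=\beta$, by Lemma~\ref{lem:iso}. These are the degrees $d(\beta,\bc)$, which proves the bijection. If $\bk$ is supported on frozen vertices, then $X=(\mathbf 1,\lambda)$ for some $\lambda$, and $X\langle\bc\rangle$ is invertible.

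(b) At $\omega^{1/2}=1$ the twist disappears, and $\cK_{\rm ext}$ becomes $K(\tC_{\Vi})$ by Proposition~\ref{prop:Kloc}(b). This gives the isomorphism.

Put $h=\omega^{1/2}-1$. The ring $\Sk/h\Sk\cong K(\tC)[Z_g^{\pm1}]$ is a domain, by Proposition~\ref{prop:Kloc}(a) and Theorem~\ref{thm:KKOP}(a). If $f\in\Sk\cap h\bT(\ssk)$, then $M(\bd)f\in h\Sk$ for $\bd\gg0$. As $M(\bd)\notin h\Sk$, it follows that $f\in h\Sk$. So $\Sk/h\Sk$ embeds in the Laurent polynomial ring $\bT(\ssk)/h\bT(\ssk)$. Modulo $h$, the relations~\eqref{eq-exchange} are the classical exchange relations. Hence the image is the classical cluster algebra, and its cluster monomials are the specializations of the quantum ones. The remaining assertions follow from (a).
\end{proof}

\begin{corollary}\label{cor:pos}
The elements $\Phi([X]_tZ^{\bc})$, indexed by the isomorphism classes of simple objects of $\tC_{\Vi}$, form an $R$-basis of $\Sk(\bP_m)$ with structure constants in $\Z_{\ge0}[\xi^{\pm1/2}]$.
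\end{corollary}

\begin{proof}
By Proposition~\ref{prop:Kloc}(b), the $[X]_tZ^{\bc}$ are a homogeneous basis of $\cK_{\rm ext}$ with structure constants in $\Z_{\ge0}[t^{\pm1/2}]$. Twisting multiplies each constant by a power of $\xi^{1/2}$.
\end{proof}

\begin{corollary}\label{cor:balanced}
Let $\mathcal A_{n,m}\subseteq\Sk(\bP_m)$ be the span of the balanced webs. Then $\Phi$ restricts to an untwisted isomorphism $\cK_t(\tC)\otimes R\cong\mathcal A_{n,m}=\sA(\mathsf s^\qc_{\rm core})$ that matches corresponding cluster monomials, and $\Sk(\bP_m)=\bigoplus_{\bc\in\Z^{\Vi}}\mathcal A_{n,m}M(\bc)$.
\end{corollary}

\begin{proof}
We have $\mathcal A_{n,m}=\bigoplus_\beta\Sk_{d(\beta,0)}=\Phi(\cK')$ and $\Phi(Z^{\bc})=M(\bc)$. On $\cK'$, the map $\Phi$ is the restriction of $M_{\bj}(\bk)\mapsto M(\mathsf G\bk)$. By Corollary~\ref{cor:seed}, this is an embedding of quantum tori that carries $\mathsf s(\bj)$ to $\mathsf s^\qc_{\rm core}$.
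\end{proof}

\begin{remark}
The grading, the twist and the isomorphism are exactly those of \cite[\S5.3]{HW26}. There $\cK'$ is graded by the projection of $\Z^{\Vc}$ onto $\Z^{\Vf}$ along the columns $\bq_y^{\bj}$. This is our grading, since $\gamma$ kills the columns. The twist is defined there by $\Lambda^\qc(\bk+\bc,\bk'+\bc')-\Lambda^\qc(\bk,\bk')$ for $\bk,\bk'\in\Z^{\Vf}$, which is our $\Xi$ by Corollary~\ref{cor:seed}. Finally, the two isomorphisms agree on $\cK'$ and on the $Z_g$.
\end{remark}

\end{document}
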